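\documentclass[12pt]{amsart}
\usepackage{fullpage, amsthm, amsmath, amssymb, esint, hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{A Short Proof of Free Boundary Regularity for the Parabolic Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Engelstein's theorem that a sufficiently Reifenberg flat parabolic chord arc domain whose Poisson kernel has logarithm in VMO is a vanishing chord arc domain. The proof rests on an exact identity relating the square function of the Green function to the cube of the Poisson kernel. This identity gives both the sharp gradient bound for blowups and the vanishing Carleson condition. Flat blowups are classified by a single linearization. Finite and infinite poles are treated together, and uniform rectifiability is not used.
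\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a new proof of a theorem of Engelstein, \cite{E17}, which deduces regularity of a time-varying boundary from the vanishing mean oscillation of the logarithm of its Poisson kernel. The corresponding result for harmonic measure is due to Kenig and Toro, \cite{KT03}, and the parabolic question was raised by Hofmann, Lewis and Nystr\"om, \cite{HLN04}. We keep the blowup scheme of \cite{KT03} and \cite{E17}, but replace the machinery which supports it by one integral identity.

We first fix terminology. Points of $\R^{n+1}$, $n\geq 2$, are written $z=(X,t)$, and the letters $p,q$ are reserved for boundary points. Distances are measured with $\|z\|=\max\{|X|,|t|^{1/2}\}$. The open balls are the cylinders $C_r(z)$, and $C_r=C_r(0)$. We identify $e\in\R^n$ with $(e,0)$, so that $e\cdot z=e\cdot X$. The operators $\nabla$, $\dv$ and $\Delta$ act in $X$ only, and
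$$L=\Delta+\partial_t,\qquad L^*=\Delta-\partial_t.$$

\begin{defin}\label{def:flat}
An open set $\Omega\subset\R^{n+1}$ with nonempty boundary is {\bf $\delta$-Reifenberg flat} if for all $p\in\partial\Omega$ and $r>0$ there is a unit vector $e=e(p,r)\in\R^n$ such that, for $z\in C_r(p)$,
\begin{equation}\label{flat}
e\cdot(z-p)>\delta r\ \Rightarrow\ z\in\Omega,\qquad e\cdot(z-p)<-\delta r\ \Rightarrow\ z\notin\overline\Omega.
\end{equation}
\end{defin}

Write $A_t=\{X\mid (X,t)\in A\}$ for the time slices of a set $A$. Surface measure is $\sigma(A)=\int\mathcal H^{n-1}((A\cap\partial\Omega)_t)\,dt$. (In \cite{E17} this measure and Lebesgue measure carry a common normalizing factor, which affects none of the statements.) Put $\Delta_r(p)=C_r(p)\cap\partial\Omega$ and $T_r(p)=\Delta_r(p)\times(0,r]$. Define
$$\gamma(p,r)=\inf_{|e|=1}\frac1{r^{n+3}}\int_{\Delta_r(p)}|e\cdot(q-p)|^2\,d\sigma(q),\qquad d\nu=\gamma(p,r)\,d\sigma(p)\frac{dr}r.$$

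\begin{defin}
The boundary of $\Omega$ is {\bf Ahlfors regular} if, for some $M$, we have $M^{-1}\leq r^{-n-1}\sigma(\Delta_r(p))\leq M$ for all $p\in\partial\Omega$ and $r>0$. A Reifenberg flat domain with Ahlfors regular boundary is a {\bf parabolic regular} (or {\bf chord arc}) {\bf domain} if $r^{-n-1}\nu(T_r(p))$ is bounded. It is a {\bf vanishing chord arc domain} if this ratio also tends to zero with $r$, uniformly in $p$. If the convergence is uniform on compact subsets of $\{t<t_0\}$, we say the same of $\Omega^{t_0}=\Omega\cap\{t<t_0\}$.
\end{defin}

Let $\omega$ be the caloric measure of $\Omega$ with pole either at $(X_0,t_0)\in\Omega$ or at infinity, and in the second case set $t_0=\infty$. Let $u$ be the associated Green function, extended by zero (see \cite{HLN04} and \cite{N06b}). We need only the defining properties: $u$ is continuous and non-negative on $\{t<t_0\}$, it vanishes outside $\Omega$, and
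\begin{equation}\label{green}
\int u\,L^*\varphi\,dz=\int\varphi\,d\omega,\qquad\varphi\in C_c^\infty(\{t<t_0\}).
\end{equation}
When $d\omega=h\,d\sigma$ we call $h$ the {\bf Poisson kernel}. The $\sigma$-average of a function $f$ over $\Delta_r(p)$ is denoted $f_{p,r}$.

The space $\mathrm{VMO}(\partial\Omega)$ is the closure in $\mathrm{BMO}$ of the uniformly continuous functions which vanish at infinity. Membership in $\mathrm{VMO}(\partial\Omega^{t_0})$ means membership in $\mathrm{VMO}$ of each $\Delta_r((P,\tau))$ with $t_0-\tau\geq8r^2$. To handle both at once, call a nonempty set $K\subset\partial\Omega$ {\bf admissible} if it is a compact subset of $\{t<t_0\}$, or if $t_0=\infty$ and $K=\partial\Omega$. We write $(p,r)\to K$ to mean that $p\in\partial\Omega$ and $r+\dist(p,K)\to0$. For either kind of pole, the VMO condition on $\log h$ implies
\begin{equation}\label{vmo}
\fint_{\Delta_r(p)}|\log h-(\log h)_{p,r}|\,d\sigma\to0\quad\text{as }(p,r)\to K,\text{ for every admissible }K.
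\end{equation}
We use nothing else about VMO.

\begin{thm}[Main Theorem]\label{main}
There is a $\delta_n>0$, depending only on $n$, with the following property. Let $\Omega$ be a $\delta$-Reifenberg flat domain, $\delta<\delta_n$, with Ahlfors regular boundary. Suppose that $d\omega=h\,d\sigma$, where $\log h\in\mathrm{VMO}(\partial\Omega)$ if the pole is at infinity and $\log h\in\mathrm{VMO}(\partial\Omega^{t_0})$ if it is at $(X_0,t_0)$. Then, for every admissible $K$,
$$r^{-n-1}\nu(T_r(p))\to0\quad\text{as }(p,r)\to K.$$
In particular, if $\Omega$ is a parabolic regular domain then $\Omega$ (respectively $\Omega^{t_0}$) is a vanishing chord arc domain.
\end{thm}

The last sentence is Theorem 1.9 of \cite{E17}, which as far as we know contains the only previous proof. Earlier, Hofmann, Lewis and Nystr\"om \cite{HLN04} had proved the converse. They also obtained the theorem itself when $\nu$ has small Carleson norm and $\omega$ is asymptotically optimally doubling. Nystr\"om studied the problem in graph domains, \cite{N06a}, \cite{N12}. Like Engelstein, we need to classify flat global solutions.

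\begin{thm}[Flat global solutions]\label{class}
There is a $\delta_n\in(0,1/100]$ with the following property. Let $\Omega$ be $\delta$-Reifenberg flat, $\delta\leq\delta_n$, and let $v\geq0$ be continuous on $\R^{n+1}$ and zero outside $\Omega$. Suppose that $Lv=0$ and $|\nabla v|\leq1$ in $\Omega$, and that, as distributions on $\R^{n+1}$,
\begin{equation}\label{sub}
Lv\geq\partial_e\chi_\Omega\quad\text{for every unit vector }e\in\R^n.
\end{equation}
Then, up to a rotation and translation in $X$, $\Omega=\{x_n>0\}$ and $v=x_n^+$.
\end{thm}

By \eqref{gauss} below, \eqref{sub} holds when the Poisson kernel is at least $1$. Thus Theorem \ref{class} contains Theorem 1.10 of \cite{E17}, which was proved there by adapting the improvement of flatness of Alt and Caffarelli \cite{AC81} and Andersson and Weiss \cite{AW09}. As in those works (see also De Silva \cite{D11}) we linearize to a Neumann problem. However, we do so only once, at a point and scale where $v$ is nearly as far from linear as it ever gets. Compactness then follows from the normalization, and no barriers or iteration are needed. This choice of scale is in the spirit of Simon's proof of the Schauder estimates, \cite{S97}.

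The other ingredient is the identity
\begin{equation}\label{introid}
\int_\Omega\big(2u|\nabla^2u|^2+4uu_t^2\big)\varphi\,dz=\int\varphi\,h^3\,d\sigma-F_u(\varphi),
\end{equation}
where $F_u(\varphi)$ is an explicit integral over $\Omega$ which passes to the limit under blowups. Bounding this square function through integration by parts is an idea of Lewis and Nystr\"om \cite{LN07}, and it is central to the work of Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN25a}. What we add is the exact boundary term and the way it is used. Suppose a blowup converges to $\lambda x_n^+$. Since the rescaled kernels tend to $1$, the right side of \eqref{introid} tends to $(\lambda-\lambda^3)\int_{\{x_n=0\}}\varphi$. The sign of the left side forces $\lambda\leq1$, which leads to the gradient bound. Once we know that $\lambda=1$, the same formula shows that the square function vanishes in the limit, which leads to the Carleson condition.

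The paper is organized as follows. Section \ref{sec:prelim} contains an upper bound for $u$ and the construction of blowups. In Section \ref{sec:grad} we prove \eqref{introid} and the gradient bound, and in Section \ref{sec:flat} we conclude that all blowups are half spaces. Section \ref{sec:carl} bounds $\nu$ by the square function and completes the proof of Theorem \ref{main}. Theorem \ref{class} is proved in Appendix \ref{app:class}.

We assume only textbook material: interior estimates, spatial analyticity and the strong maximum principle for the heat equation, the Vitali, Lebesgue and John--Nirenberg theorems for doubling measures, and the Gauss--Green theorem. In contrast to \cite{E17}, we use no boundary or backward Harnack inequality, $A_\infty$ theorem, Martin representation, Fatou theorem, sawtooth domains or approximation by graphs.

We end with two comments on the hypotheses. First, we never assume that $\nu$ is a Carleson measure. That this assumption is redundant at small scales was already noted in \cite{BHMN25b}, as a consequence of the much more general theorem proved there. Second, our last step uses the equation, whereas Proposition 5.1 in the arXiv version of \cite{E17} derives the vanishing Carleson condition from geometric information alone. The example in Appendix \ref{app:ex}, which is not part of the proof, shows that this information does not suffice.

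\section{Preliminary Estimates and Blowups}\label{sec:prelim}

From now on $\delta\leq1/100$. We write $d(z)=\dist(z,\partial\Omega)$. Constants $C$ depend only on $n$ and $M$ unless we say otherwise.

\subsection{Reifenberg flat sets}
We say that $\Omega_i\to\Omega_\infty$ if the signed distances to the boundaries (positive inside) converge locally uniformly. The following compactness property is standard. \emph{If $\Omega_i$ is $\delta_i$-Reifenberg flat, $0\in\partial\Omega_i$ and $\delta_i\to\delta$, then a subsequence converges to a $\delta$-Reifenberg flat set $\Omega_\infty$, which is a half space if $\delta=0$.}

Indeed, by Arzel\`a--Ascoli the signed distances subconverge to a function $s$ with $|s|=\dist(\cdot,\{s=0\})$. Each zero $p$ of $s$ is a limit of points $p_i\in\partial\Omega_i$. Passing to the limit in \eqref{flat} at $(p_i,r)$ gives an $e$ such that $\pm s>0$ on $C_r(p)\cap\{\pm e\cdot(z-p)>\delta r\}$. So $\Omega_\infty=\{s>0\}$ is as claimed. Its boundary has no points of Lebesgue density, hence is a null set, and therefore $\chi_{\Omega_i}\to\chi_{\Omega_\infty}$ almost everywhere.

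Next suppose that $\partial\Omega$ is Ahlfors regular. By \eqref{flat}, $(\partial\Omega)_t$ is the measure theoretic boundary of $\Omega_t$, and it has locally finite $\mathcal H^{n-1}$ measure for almost every $t$. The Gauss--Green formula holds for any set with this property (\cite{EG92}, Sections 5.8 and 5.11). Integrating it in $t$ gives
\begin{equation}\label{gauss}
\nabla\chi_\Omega=\hat n\,\sigma,\qquad|\hat n|=1\quad\sigma\text{-a.e.}
\end{equation}

\begin{lem}\label{affine}
Let $\Omega$ be $\delta$-Reifenberg flat. Let $v\geq0$ be continuous on $\R^{n+1}$ and zero outside $\Omega$, with $Lv=0$ in $\Omega$. If $v>0$ and $\nabla^2v=0$ in an open cylinder $B\times I$, then in $\R^n\times I$ we have $\Omega=\{e\cdot X>c\}$ and $v=\lambda(e\cdot X-c)^+$, for some $\lambda>0$, $c\in\R$ and unit vector $e$.
\end{lem}

\begin{proof}
In $B\times I$ we have $v_t=-\Delta v=0$, so $v$ is an affine function $\ell(X)$ there. Fix $t\in I$ and let $U$ be the component of $\Omega_t$ containing $B$. By analyticity $v(\cdot,t)=\ell$ on $U$. So $\ell\geq0$ on $U$ and $\ell=0$ on $\partial U$, which is nonempty by \eqref{flat} at a large scale. Hence $\ell=\lambda(e\cdot X-c)$ with $\lambda>0$, and $U=\{\ell>0\}$.

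Let $p\in\partial U\times\{t\}$, $r>0$ and $e'=e(p,r)$. The point $p+\frac r3(e-e')$ lies in $\overline\Omega\cap C_r(p)$, so \eqref{flat} gives $e\cdot e'\geq1-3\delta$. By \eqref{flat} again, $p-\frac r2e\notin\Omega$. Since $p$ and $r$ are arbitrary, $\Omega_t=U$.
\end{proof}

\subsection{An upper bound for the Green function}
Through the end of Section \ref{sec:carl}, $\Omega$, $u$ and $h$ are as in Theorem \ref{main}, with $\delta_n$ given by Theorem \ref{class}. Estimates of the next type are well known (compare Lemma 3.10 in \cite{HLN04}). We prove ours with one test function.

\begin{lem}\label{size}
Let $z\in\Omega$ and $d=d(z)$, and suppose $C_{11d}(z)\subset\{t<t_0\}$. Then
$$d^{-1}u(z)+|\nabla u(z)|+d\,|\nabla^2u(z)|\leq Cm(z),\qquad\text{where }m(z)=d^{-n-1}\omega(C_{11d}(z)).$$
\end{lem}

\begin{proof}
Let $p$ be a nearest boundary point to $z$ and let $r=2d$. Then $C_d(z)\subset\Omega\cap C_r(p)$ and $C_{5r}(p)\subset C_{11d}(z)$. By interior estimates it suffices to prove that $\int_{C_r(p)}u\leq Cr^2\omega(C_{5r}(p))$.

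Rescale so that $p=0$ and $r=1$, and set
$$f=9-|X+e(0,5)|^2-t^2,\qquad\varphi=(f^+)^N,\qquad N=18n+56.$$
Then $\varphi\in C_c^2(C_5)$ and $f\geq4$ on $C_1$. On $\Omega\cap\{f>0\}$ we have $|\nabla f|\geq1$ by \eqref{flat}, and $fL^*f\geq-9(2n+6)$. Therefore, in $\Omega$,
$$L^*\varphi=N(f^+)^{N-2}\big[(N-1)|\nabla f|^2+fL^*f\big]\geq\chi_{C_1}.$$
Now \eqref{green}, which extends to $C_c^2$ by approximation, gives $\int_{C_1}u\leq9^N\omega(C_5)$.
\end{proof}

By H\"older's inequality, $m(z)^s\leq C(s)\,d^{-n-1}\int_{C_{11d}(z)}h^s\,d\sigma$ for $s\geq1$. The choice $s=2n+2$ gives
\begin{equation}\label{holder}
u(z)\leq Cd^{1/2}\,\|h\|_{L^{2n+2}(C_{11d}(z),\,\sigma)}.
\end{equation}
Now take $s=3$. If $q\in C_{11d(z)}(z)$ then $d(z)^{-n-1}\leq C\|z-q\|^{-n-1}$, and the integral of the last expression over $z\in C_{11\varepsilon}(q)$ is $C\varepsilon$. So for $\varphi\in C_c(\{t<t_0\})$ and small $\varepsilon$, Fubini's theorem gives
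\begin{equation}\label{layer}
\int_{\Omega\cap\{d\leq\varepsilon\}}|\varphi|\,m^3\,dz\leq C\varepsilon\int\Big(\sup_{C_{11\varepsilon}(q)}|\varphi|\Big)h(q)^3\,d\sigma(q).
\end{equation}

\subsection{Blowups}
We use the John--Nirenberg inequality in the following local form (see \cite{ABKY11}). There is an $A=A(n,M)$ such that, if $f$ has mean oscillation at most $\eta$ on every surface ball of radius at most $Ar$ centered in $\Delta_{Ar}(p)$, then
\begin{equation}\label{jn}
\fint_{\Delta_r(p)}\exp\Big(\frac{|f-f_{p,r}|}{A\eta}\Big)d\sigma\leq A.
\end{equation}
Together with \eqref{vmo}, this shows that all powers of $h$ are locally integrable in $\{t<t_0\}$.

The rescalings below are the pseudo-blowups of \cite{KT03}. Let $K$ be admissible and let $(p_i,r_i)\to K$. With $\Phi_i(X,t)=p_i+(r_iX,r_i^2t)$, put
$$\Omega_i=\Phi_i^{-1}(\Omega),\qquad u_i=\frac{u\circ\Phi_i}{r_i\,h_{p_i,r_i}},\qquad h_i=\frac{h\circ\Phi_i}{h_{p_i,r_i}}.$$
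Let $\sigma_i$ and $d_i$ be the surface measure and distance function of $\Omega_i$. On any fixed compact set, $Lu_i=h_i\sigma_i$ for large $i$, and the preceding estimates hold for $\Omega_i,u_i,h_i$ with the same constants.

\begin{lem}\label{blowup}
For all $R,s\in[1,\infty)$,
\begin{equation}\label{htoone}
\int_{C_R}|h_i-1|^s\,d\sigma_i\to0.
\end{equation}
Along a subsequence, $\Omega_i$ converges to a $\delta$-Reifenberg flat set $\Omega_\infty$, $\sigma_i$ converges weakly to a measure $\mu\neq0$, and $u_i\to u_\infty$ locally uniformly in $\R^{n+1}$ and in $C^\infty_{\mathrm{loc}}(\Omega_\infty)$. The function $u_\infty\geq0$ vanishes outside $\Omega_\infty$ and solves $Lu_\infty=0$ in $\Omega_\infty$. Finally, for all unit vectors $e$,
\begin{equation}\label{limitsub}
Lu_\infty=\mu\geq\partial_e\chi_{\Omega_\infty}.
\end{equation}
\end{lem}

We call $(\Omega_\infty,u_\infty,\mu)$ a {\bf blowup at $K$}, and write $\sigma_\infty$ for the surface measure of $\Omega_\infty$.

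\begin{proof}
Let $\log c_i$ be the $\sigma_i$-average of $\log h_i$ on $C_R$. By \eqref{vmo} and \eqref{jn}, $\int_{C_R}|h_i/c_i-1|^s\,d\sigma_i\to0$. Since $h_i$ has average $1$ on $C_1$, we get $c_i\to1$, and \eqref{htoone} follows.

We have already discussed the compactness of $\Omega_i$, and Ahlfors regularity gives the statement about $\sigma_i$. By \eqref{holder} and \eqref{htoone}, $u_i\leq C(R)d_i^{1/2}$ on $C_R$ for large $i$. This bound and interior estimates give the convergence of $u_i$. To obtain \eqref{limitsub}, pass to the limit in $Lu_i=h_i\sigma_i$ and in the inequality $\sigma_i\geq\partial_e\chi_{\Omega_i}$, which follows from \eqref{gauss}.
\end{proof}

\section{An Identity and a Bound on the Gradient}\label{sec:grad}

Let $g=|\nabla u|^2$. In $\Omega^{t_0}$ we have $\Delta u=-u_t$ and $Lg=2|\nabla^2u|^2$, so that
\begin{align*}
\dv(u\nabla g-g\nabla u)&=2u|\nabla^2u|^2-ug_t+gu_t,\\
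\dv(uu_t\nabla u)&=gu_t+\tfrac12ug_t-uu_t^2.
\end{align*}
Subtract four times the second equation from the first. With the notation
$$E_u=2u|\nabla^2u|^2+4uu_t^2\geq0,\qquad J=u\nabla g-g\nabla u-4uu_t\nabla u,$$
the result is
\begin{equation}\label{pointwise}
E_u=\dv J+3\,\partial_t(ug).
\end{equation}
For $\varphi\in C_c^\infty(\{t<t_0\})$ define
$$F_u(\varphi)=\int_\Omega\big(J\cdot\nabla\varphi+3ug\,\varphi_t\big)\,dz.$$
By Lemma \ref{size}, near the boundary
\begin{equation}\label{fluxsize}
|J|+ug/d\leq Cm^3,
\end{equation}
so the integral converges absolutely by \eqref{layer}.

We need two observations about $F$. First, along any blowup,
\begin{equation}\label{fluxconv}
F_{u_i}(\varphi)\to F_{u_\infty}(\varphi),\qquad\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
Indeed, the integrands, extended by zero, converge uniformly away from $\partial\Omega_\infty$. By \eqref{fluxsize}, \eqref{layer} and \eqref{htoone}, their $L^1$ norms on the $\varepsilon$-neighborhood of $\partial\Omega_\infty$ are at most $C(\varphi)\varepsilon$ for large $i$. By Fatou's lemma the same is true of the limiting integrand.

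Second, suppose that $\Omega_\infty=\{e\cdot X>c\}$ and $u_\infty=\lambda(e\cdot X-c)^+$ in an open strip $\R^n\times I$. The corresponding $J$ is $-\lambda^3e$, and $u_\infty|\nabla u_\infty|^2$ is independent of $t$. Hence, as distributions in the strip,
\begin{equation}\label{plane}
\nabla\chi_{\Omega_\infty}=e\,\sigma_\infty,\qquad\mu=Lu_\infty=\lambda\sigma_\infty,\qquad F_{u_\infty}=\lambda^3\sigma_\infty.
\end{equation}

\begin{prop}\label{identity}
The function $E_u\chi_\Omega$ is locally integrable in $\{t<t_0\}$, and
$$\int_\Omega E_u\varphi\,dz+F_u(\varphi)=\int\varphi\,h^3\,d\sigma,\qquad\varphi\in C_c^\infty(\{t<t_0\}).$$
\end{prop}

\begin{proof}
{\bf Step 1:} {\it The identity holds up to a bounded factor.} Mollify the indicator function of $\Omega\cap\{d>\varepsilon/2\}$ at parabolic scale $\varepsilon/4$. This gives $\zeta_\varepsilon$, supported in $\Omega$ and equal to $1$ on $\Omega\cap\{d>\varepsilon\}$, with $0\leq\zeta_\varepsilon\leq1$ and $\varepsilon|\nabla\zeta_\varepsilon|+\varepsilon^2|\partial_t\zeta_\varepsilon|\leq C$. Test \eqref{pointwise} with $\varphi\zeta_\varepsilon$ and use \eqref{fluxsize}:
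$$\Big|\int\zeta_\varepsilon\big(E_u\varphi+J\cdot\nabla\varphi+3ug\varphi_t\big)\Big|=\Big|\int\varphi\big(J\cdot\nabla\zeta_\varepsilon+3ug\,\partial_t\zeta_\varepsilon\big)\Big|\leq\frac C\varepsilon\int_{\Omega\cap\{d\leq\varepsilon\}}|\varphi|m^3.$$
By \eqref{layer}, the upper limit of the right side as $\varepsilon\downarrow0$ is at most $C\int|\varphi|h^3\,d\sigma$. Taking $\varphi\geq0$, Fatou's lemma shows that $E_u\chi_\Omega$ is locally integrable. Dominated convergence then gives $|\int_\Omega E_u\varphi+F_u(\varphi)|\leq C\int|\varphi|h^3\,d\sigma$ for every $\varphi$. By duality there is a bounded function $\kappa$ such that
\begin{equation}\label{kappa}
\int_\Omega E_u\varphi\,dz+F_u(\varphi)=\int\varphi\,\kappa h^3\,d\sigma.
\end{equation}

\noindent{\bf Step 2:} {\it $\kappa=1$ almost everywhere.} For $\sigma$-a.e.\ $p$ in $\{t<t_0\}$,
\begin{equation}\label{zerodensity}
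\lim_{r\downarrow0}r^{-n-1}\int_{\Omega\cap C_r(p)}E_u=0.
\end{equation}
To see this, note that by Vitali's covering lemma the set where the upper limit exceeds $\eta$ has $\sigma$-measure at most $C\eta^{-1}\int_{\Omega\cap O}E_u$, for any open $O$ with $\partial\Omega\cap\{t<t_0\}\subset O\subset\{t<t_0\}$. This integral can be made arbitrarily small.

Fix a point $p$ which satisfies \eqref{zerodensity} and is a Lebesgue point of $h$, $\kappa$ and $\hat n$, with $h(p)>0$ and $|\hat n(p)|=1$. Almost every point qualifies. Take a blowup with $p_i=p$ for all $i$. Since $h_{p,r_i}\to h(p)$, for each $R$
$$\int_{\Omega_i\cap C_R}E_{u_i}=h_{p,r_i}^{-3}\,r_i^{-n-1}\int_{\Omega\cap C_{Rr_i}(p)}E_u\to0.$$
Thus $\nabla^2u_\infty=0$ on $\{u_\infty>0\}$, which is nonempty because $\mu\neq0$. By Lemma \ref{affine}, \eqref{plane} holds in some strip, for some $\lambda>0$.

Now rescale \eqref{gauss} and \eqref{kappa} and let $i\to\infty$. By the Lebesgue point property, \eqref{htoone} and \eqref{fluxconv},
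$$\nabla\chi_{\Omega_\infty}=\hat n(p)\,\mu,\qquad F_{u_\infty}=\kappa(p)\,\mu.$$
Comparison with \eqref{plane} gives $e=\lambda\hat n(p)$ and $\lambda^3=\lambda\kappa(p)$. Hence $\lambda=1$ and $\kappa(p)=1$.
\end{proof}

Rescaling the identity, and using \eqref{htoone} and \eqref{fluxconv}, we find that along every blowup
\begin{equation}\label{limitid}
\lim_{i\to\infty}\int_{\Omega_i}E_{u_i}\varphi\,dz=\int\varphi\,d\mu-F_{u_\infty}(\varphi),\qquad\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
To bound the gradient we blow up where it is asymptotically largest, a device which goes back to \cite{AC81}.

\begin{prop}\label{gradient}
Every blowup satisfies $|\nabla u_\infty|\leq1$ in $\Omega_\infty$.
\end{prop}

\begin{proof}
Fix an admissible $K$. For each $z\in\Omega$ choose a nearest boundary point $\hat z$, and let
$$\Lambda=\limsup_{z\in\Omega,\ \dist(z,K)\to0}\frac{|\nabla u(z)|}{h_{\hat z,d(z)}}\in[0,\infty].$$
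Every blowup at $K$ has $|\nabla u_\infty|\leq\Lambda$. Indeed, if $z\in\Omega_\infty$ and $z_i=\Phi_i(z)$, then $\dist(z_i,K)\to0$ and $d(z_i)/r_i$ has a positive limit. So $h_{\hat z_i,d(z_i)}/h_{p_i,r_i}\to1$ by \eqref{htoone}, and $|\nabla u_\infty(z)|=\lim|\nabla u(z_i)|/h_{\hat z_i,d(z_i)}\leq\Lambda$.

It remains to show that $\Lambda\leq1$, and we may assume $\Lambda>0$. Choose points $z_i$ which realize the upper limit and blow up along $(p_i,r_i)=(\hat z_i,d(z_i))\to K$. After passing to a subsequence, $\Phi_i^{-1}(z_i)$ converges to a point $y\in\Omega_\infty$ at distance $1$ from the boundary. Then $\Lambda<\infty$ and $\nabla u_\infty(y)=\Lambda e$ for a unit vector $e$.

The function $\partial_eu_\infty$ solves the adjoint heat equation in $C_1(y)$ and attains its maximum at $y$. By the strong maximum principle it equals $\Lambda$ in the later half of $C_1(y)$. There $\nabla u_\infty=\Lambda e$, and so $u_\infty>0$, since the gradient would vanish at a zero. By Lemma \ref{affine}, \eqref{plane} holds in a strip with $\lambda=\Lambda$. For $\varphi\geq0$ supported in this strip, \eqref{limitid} gives
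$$0\leq(\Lambda-\Lambda^3)\int\varphi\,d\sigma_\infty.$$
Hence $\Lambda\leq1$.
\end{proof}

\section{Every Blowup is a Half Space}\label{sec:flat}

By Lemma \ref{blowup} and Proposition \ref{gradient}, Theorem \ref{class} applies to every blowup. As $0\in\partial\Omega_\infty$, we obtain the following.

\begin{prop}\label{halfspace}
For every blowup there is a unit vector $e$ such that $\Omega_\infty=\{e\cdot X>0\}$ and $u_\infty=(e\cdot X)^+$.
\end{prop}

To state what this says about $u$ itself, we introduce the Whitney regions
$$U(p,r)=\{z\in\Omega\cap C_r(p)\mid d(z)>r/30\}.$$

\begin{cor}\label{limits}
Let $K$ be admissible. As $(p,r)\to K$,
\begin{gather}
h_{p,r}^{-3}\,r^{-n-1}\int_{\Omega\cap C_{2r}(p)}u|\nabla^2u|^2\,dz\to0,\label{smallenergy}\\
r^{-n-1}\int_{\Delta_{2r}(p)}\Big|\frac h{h_{p,r}}-1\Big|\,d\sigma\to0,\label{smallosc}\\
\sup_{U(p,r)}\Big(\Big|\frac u{h_{p,r}\,d}-1\Big|+\Big|\frac{|\nabla u|}{h_{p,r}}-1\Big|\Big)\to0.\label{nondeg}
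\end{gather}
\end{cor}

\begin{proof}
It suffices to check each limit along a sequence which converges to a blowup. By Proposition \ref{halfspace}, \eqref{plane} holds in all of $\R^{n+1}$ with $\lambda=1$. So the right side of \eqref{limitid} is zero, which gives \eqref{smallenergy}. The limit \eqref{smallosc} is a case of \eqref{htoone}. For \eqref{nondeg}, the rescaled regions eventually lie in a fixed compact subset of $\Omega_\infty$. On that set $u_i$ and $d_i$ converge uniformly to $e\cdot X$, and $\nabla u_i$ converges uniformly to $e$.
\end{proof}

\section{Proof of the Vanishing Carleson Condition}\label{sec:carl}

Fix an admissible $K$. In this section $r+\dist(p,K)$ is always so small that $C_{2r}(p)\subset\{t<t_0\}$ and the supremum in \eqref{nondeg} is at most $1/2$. Define
$$\alpha(p,r)=h_{p,r}^{-3}\,r^{-n-1}\int_{U(p,r)}u|\nabla^2u|^2\,dz,\qquad d\tilde\nu=\alpha(p,r)\,d\sigma(p)\frac{dr}r.$$
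We show that $\tilde\nu$ controls $\nu$, and then that $\tilde\nu$ is small. For the first step we approximate $\partial\Omega$ by the zero sets of Taylor polynomials of $u$ and telescope over scales, as in Dorronsoro's estimates for affine approximation, \cite{Do85}.

\begin{lem}\label{beta}
If $\rho+\dist(p_0,K)$ is small enough, then $\nu(T_\rho(p_0))\leq C\tilde\nu(T_{2\rho}(p_0))$.
\end{lem}

\begin{proof}
Given $(p,r)$, write $e=e(p,r)$ and set
$$a(p,r)=p+\tfrac r2e,\qquad W=\{z\in C_{3r/4}(p)\mid e\cdot(z-p)>r/10\}.$$
The set $W$ is convex and contains $a(p,r)$. We claim that it also contains $a(q,r/2)$ for every $q\in\Delta_{r/2}(p)$. Let $e'=e(q,r/2)$, and note that $|e\cdot(q-p)|\leq\delta r$. If $e\cdot e'<1/2$, the point $q+\frac r5(e'-e)$ would lie in $\Omega$ by \eqref{flat} at $(q,r/2)$, and outside $\Omega$ by \eqref{flat} at $(p,r)$. Hence $e\cdot e'\geq1/2$, and $e\cdot(a(q,r/2)-p)\geq r/8-\delta r>r/10$, which proves the claim.

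For $z\in W$ we have $C_{r/20}(z)\subset U(p,r)$, by \eqref{flat}. On $U(p,r)$, both $u/r$ and $|\nabla u|$ are comparable to $h_{p,r}$, by \eqref{nondeg}. Interior estimates for the solution $\nabla^2u$ therefore give
\begin{equation}\label{hessian}
r|\nabla^2u|+r^2|\nabla^3u|\leq C\alpha(p,r)^{1/2}|\nabla u|\quad\text{in }W.
\end{equation}
The signed distance from $q$ to the zero set of the spatial Taylor polynomial at $z$ is
$$S(z,q)=\frac{u(z)+\nabla u(z)\cdot(q-z)}{|\nabla u(z)|}.$$
Let $z\in W$ and $q\in C_r(p)$. Then $|S(z,q)|\leq Cr$. As a function of $z=(X,t)$, the numerator has spatial gradient $\nabla^2u(z)\cdot(q-z)$ and time derivative $-\Delta u(z)-\nabla\Delta u(z)\cdot(q-z)$. The corresponding derivatives of the denominator are bounded by $|\nabla^2u|$ and $|\nabla\Delta u|$. So \eqref{hessian} gives $|\nabla_XS|+r|\partial_tS|\leq C\alpha(p,r)^{1/2}$. Integrating along a segment in $W$,
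\begin{equation}\label{onestep}
|S(a(p,r),q)-S(a(q,r/2),q)|\leq Cr\,\alpha(p,r)^{1/2},\qquad q\in\Delta_{r/2}(p).
\end{equation}

Now let $q\in\Delta_r(p)$ and $a=a(p,2r)$. Apply \eqref{onestep} at $(p,2r)$, and then at $(q,2^{-k}r)$ for $k=0,1,2,\dots$. Since $|S(a(q,2^{-k}r),q)|\leq C2^{-k}r\to0$, summation and the Cauchy--Schwarz inequality yield
$$S(a,q)^2\leq Cr^2\big(A(p,r)+A(q,r)\big),\qquad\text{where }A(q,r)=\sum_{k\geq0}2^{-k}\alpha(q,2^{1-k}r).$$
This includes the case $q=p$. As $S(a,q)-S(a,p)=\frac{\nabla u(a)}{|\nabla u(a)|}\cdot(q-p)$, we conclude that
$$\gamma(p,r)\leq CA(p,r)+Cr^{-n-1}\int_{\Delta_r(p)}A(q,r)\,d\sigma(q).$$
Integrate this over $T_\rho(p_0)$. By Fubini's theorem, Ahlfors regularity and the dilation invariance of $dr/r$,
\[\nu(T_\rho(p_0))\leq C\int_0^\rho\int_{\Delta_{2\rho}(p_0)}A(q,r)\,d\sigma(q)\frac{dr}r\leq C\tilde\nu(T_{2\rho}(p_0)).\qedhere\]
\end{proof}

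It remains to deal with the weight $h_{p,r}^{-3}$ in $\alpha$. We use the usual John--Nirenberg iteration for Carleson measures (see, e.g., \cite{DS93}).

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{beta} it suffices to show that $\rho^{-n-1}\tilde\nu(T_\rho(p))\to0$ as $(p,\rho)\to K$. Given $(p,\rho)$, let
$$G=\{(q,r)\in T_\rho(p)\mid h_{q,r}\geq h_{p,\rho}/2\}.$$
If $z\in U(q,r)$, then $d(z)<r<30d(z)$ and $q\in C_r(z)$. So by Fubini's theorem and Ahlfors regularity,
\begin{equation}\label{good}
\tilde\nu(G)\leq Ch_{p,\rho}^{-3}\int_{\Omega\cap C_{2\rho}(p)}u|\nabla^2u|^2\,dz.
\end{equation}
If $(q,r)\in T_\rho(p)\setminus G$, then $\sigma(\Delta_r(q))\leq2\int_{\Delta_r(q)}|h/h_{p,\rho}-1|\,d\sigma$. By Vitali's lemma we can select disjoint balls $\Delta_{r_j}(q_j)$ from this family so that each $\Delta_r(q)$ in the family meets one with $r_j\geq r/2$. With $\rho_j=3r_j$ we get
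\begin{equation}\label{bad}
T_\rho(p)\setminus G\subset\bigcup_jT_{\rho_j}(q_j),\qquad\sum_j\rho_j^{n+1}\leq C\int_{\Delta_{2\rho}(p)}\Big|\frac h{h_{p,\rho}}-1\Big|\,d\sigma.
\end{equation}

Fix $0<\eta\leq2^{-n-1}$. By \eqref{smallenergy}, \eqref{smallosc}, \eqref{good} and \eqref{bad}, there is a $\rho_0>0$ such that
$$2\rho+\dist(p,K)<\rho_0\quad\Longrightarrow\quad\tilde\nu(G)\leq\eta\rho^{n+1}\ \text{ and }\ \sum_j\rho_j^{n+1}\leq\eta\rho^{n+1}.$$
In particular $\rho_j\leq\rho/2$. Since $q_j\in\Delta_\rho(p)$, it follows that $2\rho_j+\dist(q_j,K)<\rho_0$. We may therefore repeat the construction in each $T_{\rho_j}(q_j)$, and so on.

The boxes of generation $k$ have height at most $2^{-k}\rho$, so every point of $T_\rho(p)$ belongs to a set $G$ of some generation. The sets $G$ of generation $k\geq0$ have total $\tilde\nu$-measure at most $\eta^{k+1}\rho^{n+1}$. Hence $\tilde\nu(T_\rho(p))\leq2\eta\rho^{n+1}$. As $\eta$ is arbitrary, the theorem follows.
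\end{proof}

\appendix

\section{Flat Global Solutions: Proof of Theorem \ref{class}}\label{app:class}

Constants in this appendix depend only on $n$, unless indicated. The hypotheses of Theorem \ref{class} are invariant under translations, rotations in $X$, and the rescaling $v\mapsto r^{-1}v(rX,r^2t)$. For a pair $(\Omega,v)$ which satisfies them, define
\begin{equation}\label{theta}
\theta(v;p,r)=\min_{|b|=1}\ \frac1r\sup_{z\in\overline\Omega\cap C_r(p)}|v(z)-b\cdot(z-p)|,\qquad\theta(v)=\sup_{p\in\partial\Omega,\ r>0}\theta(v;p,r).
\end{equation}
If $\theta(v)=0$, then $v=b\cdot(z-p)$ on all of $\overline\Omega$, for a single unit vector $b$. Then $\Omega$ lies in $\{b\cdot(z-p)>0\}$ and has no boundary point there, so it is this half space.

Consequently, if the theorem is false, there are pairs $(\Omega_k,v_k)$ satisfying its hypotheses with $\delta_k\to0$ and $\theta_k:=\theta(v_k)>0$. We derive a contradiction in four steps, passing to subsequences freely. Let $H=\{x_n>0\}$.

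\medskip
\noindent{\bf Step 1:} {\it $\theta_k\to0$.} By invariance, it suffices to show that $\theta(v_k;0,1)\to0$ along a subsequence whenever $0\in\partial\Omega_k$. After a rotation, $\Omega_k\to H$. Each $v_k$ is $1$-Lipschitz in $X$, so $0\leq v_k\leq x_n^++o(1)$ on compact sets. With interior estimates, this shows that $v_k$ converges locally uniformly to some $v$ with $0\leq v\leq x_n^+$.

By \eqref{sub}, $Lv\geq\partial_n\chi_H=Lx_n^+$. Thus $x_n^+-v$ is a non-negative supersolution in $\R^{n+1}$ which vanishes on $\{x_n\leq0\}$. By the strong maximum principle (applied to its mollifications) it is identically zero. So $v_k\to x_n^+$, and $\theta(v_k;0,1)\to0$.

\medskip
\noindent{\bf Step 2:} {\it Linearization.} Let $b_k(p,r)$ be a minimizing vector in \eqref{theta} for $v_k$. Translate, rescale and rotate so that
\begin{equation}\label{worst}
0\in\partial\Omega_k,\qquad\theta(v_k;0,1)\geq\theta_k/2,\qquad b_k(0,1)=e_n.
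\end{equation}
By Step 1, $\Omega_k\to\{e\cdot X>0\}$ and $v_k\to(e\cdot X)^+$ for some $e$. Since $|v_k-x_n|\leq\theta_k$ on $\Omega_k\cap C_1$, we have $e=e_n$. Define
$$w_k=\frac{v_k-x_n}{\theta_k}\quad\text{on }\overline\Omega_k.$$

Suppose $q,q'\in\partial\Omega_k$ and $C_r(q)\subset C_{r'}(q')$, with $r'\leq4r$. The two best affine approximations differ by at most $5r\theta_k$ on $\Omega_k\cap C_r(q)$, and this set contains a spatial ball of radius $r/4$. Hence $|b_k(q,r)-b_k(q',r')|\leq C\theta_k$. For $q\in\partial\Omega_k\cap C_2$, compare $C_1$ with $C_4(q)$ and then move through dyadic radii. This gives $|b_k(q,r)-e_n|\leq C\theta_k(1+|\log r|)$ for all $r>0$. Since $\theta_k(w_k(z)-w_k(q))=v_k(z)-e_n\cdot(z-q)$, we obtain
\begin{equation}\label{modulus}
|w_k(z)-w_k(q)|\leq Cr(1+|\log r|),\qquad q\in\partial\Omega_k\cap C_2,\quad z\in\overline\Omega_k\cap C_r(q).
\end{equation}

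Take $q=0$, where $w_k$ vanishes. We see that the $w_k$ are locally uniformly bounded. So they converge in $C^\infty_{\mathrm{loc}}(H)$ to a function $w$ with
\begin{equation}\label{w}
Lw=0,\qquad\partial_nw\leq0,\qquad\sup_{H\cap C_R}|w|\leq CR(1+|\log R|).
\end{equation}
The sign of $\partial_nw$ comes from $|\nabla v_k|\leq1$. Moreover $x_n=-\theta_kw_k$ on $\partial\Omega_k$. Since $\Omega_k\to H$, it follows that for each $R$ and all large $k$ the symmetric difference satisfies
\begin{equation}\label{slab}
(\Omega_k\triangle H)\cap C_R\subset\{|x_n|\leq C(R)\theta_k\}.
\end{equation}

\medskip
\noindent{\bf Step 3:} {\it $w=b\cdot X$ for some $b\perp e_n$.} Let $\varphi\in C_c^\infty(\R^{n+1})$ be non-negative and even in $x_n$. By \eqref{sub}, $\int_{\Omega_k}(v_kL^*\varphi+\partial_n\varphi)\geq0$. That is,
$$\theta_k\int_{\Omega_k}w_kL^*\varphi\geq-\int_{\Omega_k}\big(x_nL^*\varphi+\partial_n\varphi\big).$$
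Integration by parts shows that the last integrand has integral zero over $H$. Because $\varphi$ is even, this integrand is also $O(|x_n|)$. So by \eqref{slab} the right side is $O(\theta_k^2)$. Divide by $\theta_k$ and use bounded convergence to get $\int_HwL^*\varphi\geq0$.

On the other hand, let $\eta>0$. Since $\partial_n\varphi=0$ on $\partial H$, Green's formula and \eqref{w} give
$$\int_Hw(\cdot+\eta e_n)\,L^*\varphi=\int_{\partial H}\varphi\,\partial_nw(\cdot+\eta e_n)\leq0.$$
Letting $\eta\downarrow0$, we conclude that $\int_HwL^*\varphi=0$.

This says that the even extension of $w$ is a weak, hence smooth, solution of $Lw=0$ in $\R^{n+1}$. Interior estimates give $|\nabla^2w|+|w_t|\leq CR^{-1}(1+|\log R|)$ on $C_{R/2}$, for every $R$. So $w$ is an affine function of $X$. It is even in $x_n$, and it vanishes at the origin by \eqref{w}.

\medskip
\noindent{\bf Step 4:} {\it Conclusion.} We claim that $\sup_{\overline\Omega_k\cap C_1}|w_k-b\cdot X|\to0$. Fix $0<\eta<1/10$. The convergence is uniform on $C_2\cap\{x_n\geq\eta\}$. Suppose $z\in\overline\Omega_k\cap C_1$ has $x_n<\eta$. For large $k$, \eqref{slab} shows that $x_n>-\eta$, and that the line $z+\R e_n$ meets $\partial\Omega_k$ at a point $q$ of height less than $\eta$ in absolute value. Both $z$ and $z+2\eta e_n$ lie in $\overline\Omega_k\cap C_{4\eta}(q)$. By \eqref{modulus}, the values of $w_k$ at these two points differ by at most $C\eta|\log\eta|$. The claim follows on letting $k\to\infty$ and then $\eta\downarrow0$.

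We have shown that $v_k=(e_n+\theta_kb)\cdot X+o(\theta_k)$ on $\overline\Omega_k\cap C_1$. Since $b\perp e_n$, the vector $e_n+\theta_kb$ is within $O(\theta_k^2)$ of a unit vector. Therefore $\theta(v_k;0,1)=o(\theta_k)$, which contradicts \eqref{worst}. \qed

\section{An Example}\label{app:ex}

This appendix is not used above. We describe a parabolic regular domain whose Reifenberg constant at scale $r$ tends to zero with $r$, and for which $r^{-n-1}\sigma(\Delta_r(p))$ tends uniformly to its value for a plane, but which is not a vanishing chord arc domain. Thus Proposition 5.1 in the arXiv version of \cite{E17} does not hold as stated. We have not compared that statement with the journal version.

For $N\geq1$ let $I_N=[4^{-N},2\cdot4^{-N}]$. With $\varepsilon>0$ small, put $\Omega=\{x_n>\psi(t)\}$, where
$$\psi=\varepsilon\sum_k\psi_k,\qquad\psi_k(t)=2^{-k}b_k(t)\sin(2\pi4^kt),\qquad b_k=\sum_{N:\ N<k\leq2N}N^{-1/2}\chi_{I_N}.$$
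Each $\psi_k$ is Lipschitz, $b_k\leq(2/k)^{1/2}$, and $\sum_kb_k^2\leq1$. Let $m_k(s)=\min\{2^{-k},2^k|s|\}$, so that $\sum_km_k(s)\leq C|s|^{1/2}$ and $|\psi_k(t+s)-\psi_k(t)|\leq Ck^{-1/2}m_k(s)$. Then $|\psi(t+s)-\psi(t)|$ is at most $C\varepsilon|s|^{1/2}$, and is $o(|s|^{1/2})$ uniformly in $t$ as $s\to0$. Since $d\sigma=dx_1\cdots dx_{n-1}dt$, the assertions about flatness and $\sigma$ follow.

By symmetry in $x_1,\dots,x_{n-1}$, and because $\varepsilon$ is small, the infimum defining $\gamma$ is attained at $e=e_n$. So at time $\tau$, $\gamma(p,r)$ is comparable to $r^{-4}\int_{|s|<r^2}|\psi(\tau+s)-\psi(\tau)|^2ds$. Integrating in $r$, we see that $\nu$ satisfies the Carleson condition exactly when
$$D(I)=\fint_I\int_{|s|<|I|}\frac{|\psi(\tau+s)-\psi(\tau)|^2}{s^2}\,ds\,d\tau$$
is bounded over all intervals $I$. It satisfies the vanishing condition exactly when $D(I)\to0$ as $|I|\to0$.

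For $|s|<|I|$ we have $\|\psi_k(\cdot+s)-\psi_k\|_{L^2(I)}\leq Cm_k(s)\|b_k\|_{L^2(3I)}$. By the Cauchy--Schwarz inequality,
$$D(I)\leq\frac{C\varepsilon^2}{|I|}\sum_k\|b_k\|^2_{L^2(3I)}\int_\R\frac{m_k(s)}{|s|^{3/2}}\,ds\leq C\varepsilon^2.$$
So $\Omega$ is parabolic regular. But if $I$ is the left half of $I_N$, then restricting to $s>0$ and using orthogonality gives
$$D(I)\geq\frac{2\varepsilon^2}N\sum_{N<k\leq2N}\int_0^{|I|}\frac{4^{-k}\sin^2(\pi4^ks)}{s^2}\,ds\geq2\varepsilon^2\int_0^2\frac{\sin^2\pi s}{s^2}\,ds,$$
and this lower bound does not depend on $N$.

\end{document}
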